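\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\DeclareMathOperator{\plu}{plu}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Metric Distortion 2.3 from Pairwise Margins\\ and First-Place Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric distortion problem, voters rank candidates by distance in an unknown metric space, and a voting rule must use the rankings to pick a candidate that is close to the voters on average. Charikar, Ramakrishnan, Wang, and Wu gave the first rule with distortion below $3$, namely $2.753$, and recent work has lowered this to $2.1248$. All of these rules look beyond the two standard tallies of an election, the pairwise margins and the first-place counts. Neither tally alone permits distortion below $3$.

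We show that the two tallies together permit distortion $2.3$. Our rule is a maximal lottery with a logarithmic barrier weighted by the first-place counts. It reads $O(m^2)$ numbers in an election with $m$ candidates, yet it beats every rule based on the aggregate rankings of all triples of candidates, for which the optimum is $7/3$. We also prove that no rule based on the two tallies has distortion below $13/6$. The optimal distortion of this class therefore lies in $[2.166,\,2.3]$, strictly above the optimum for unrestricted rules.
\end{abstract}

\section{Introduction}

A ranked ballot says which candidates a voter prefers, but not by how much. The \emph{metric distortion} framework \cite{ABEPS18} measures what this costs. Voters and candidates are points of an unknown metric space, and each voter ranks the candidates from nearest to farthest. The distortion of a rule is the worst-case ratio between the expected social cost of its choice and the smallest social cost of any candidate.

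\paragraph{The descent from 3.} The best deterministic rules have distortion exactly $3$ \cite{ABEPS18,GHS20}, and every randomized rule has distortion at least $2.1126$ \cite{CR22}. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW24} were the first to show that randomization helps. They reached $2.753$ by mixing Maximal Lotteries with a rule they call RaDiUS. Frank \cite{Fra26} and Ye \cite{Ye26} replaced RaDiUS by a veto process and reached $5/2$. Generalizations of stable lotteries then gave $2.1441$, later about $2.136$, in work of Shah \cite{Sha26}, and $2.1248$ in work of Cai, Frank, Hastings, Ramakrishnan, Wang, and Ye \cite{CFHRWY26}.

\paragraph{What a rule needs to know.} Many familiar rules never look at individual ballots. Plurality and Random Dictatorship use the first-place counts, while Borda, Copeland, and Maximal Lotteries use the pairwise margins. These two tallies are short, and precincts can publish them separately and add them up. Each one alone is stuck at distortion $3$, even with randomization \cite{GAX17,GKM17}.

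The rules that beat $3$ need other information. RaDiUS needs a voter's favorite within a set that is known only after the margins are counted. The veto process needs least favorite candidates within a sequence of shrinking sets. Stable lotteries need aggregate preferences over tuples of candidates, and with triples the optimal distortion is exactly $7/3$ \cite{CFHRWY26}.

\begin{question}
Do the pairwise margins and the first-place counts together suffice for distortion below $3$? If so, how far below?
\end{question}

We call a rule that depends only on these numbers a \emph{tally rule}. To our knowledge, the best previous bounds for tally rules were $3$ from above and $2.1126$ from below. We improve both.

\begin{theorem}\label{thm:upper}
There is a tally rule with distortion at most $2.3$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every tally rule has distortion at least $13/6$.
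\end{theorem}

Theorem~\ref{thm:upper} strengthens the main theorem of \cite{CRWW24} in two ways: the constant is smaller, and the rule needs no access to ballots. It does not improve the bound $2.1248$ for unrestricted rules, and by Theorem~\ref{thm:lower} no tally rule can. Since $2.3<7/3$, it shows that the $m$ first-place counts are a more useful supplement to the margins than all $\Theta(m^3)$ counts for triples.

\subsection{Our Techniques and Voting Rule}

\paragraph{Anchored Lotteries.} A maximal lottery is beaten by no candidate with probability above $\frac12$. It may nevertheless ignore a candidate that nearly half of the voters rank first, and this is why its distortion is $3$. We raise the threshold to $0.57$ and use the extra $0.07$ to pull the lottery toward the first-place counts. The pull on a candidate is proportional to its first-place share divided by its probability. We call the result an \emph{anchored lottery}.

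\paragraph{Moving slack between levels.} We work with the biased metrics of \cite{CR22,CRWW24}, which express the cost of a lottery as an integral over \emph{levels}. As in \cite{CFHRWY26,Sha26}, we add correction terms that come from the equilibrium conditions, and then bound the corrected cost of each voter separately. Our Lemma~\ref{lem:budget} is a version of the telescoping potential argument of \cite{Sha26}.

Our corrections must be determined by the tallies, and with them the cost of a level can exceed its budget. The new step is to let levels pay for one another. We split the levels into early, middle, and late ones, according to the distance from the optimum at which the lottery accumulates mass $0.14$. The early levels have slack that pays for the middle ones. When late levels overspend, either some middle levels have further slack or the voter has unused budget.

\paragraph{Hiding the optimum and its neighbors.} For the lower bound we construct many elections with identical tallies. The optimal candidate is hidden among candidates that nobody ranks first, and the tallies also conceal which half of the first-ranked candidates lies near it.

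\subsection{Further Related Work}

Maximal Lotteries are due to Kreweras \cite{Kre65} and Fishburn \cite{Fis84}. Regularizing their game toward a reference distribution is familiar from machine learning \cite{Mun24}, where the relative entropy is taken in the direction opposite to ours. Our regularizer is the Nash welfare of voters who approve only their top choice, as in \cite{BMS05}. On its own it is maximized by Random Dictatorship.

Rules that see aggregate rankings of small tuples were studied in \cite{CRTW25}, which first showed that triples suffice to beat $3$. Other limits on information are considered in \cite{Kem20,AFP22}, and limits on randomness in \cite{CGRW26}.

\section{Preliminaries and Notation}

\paragraph{Elections.} An election has a finite set $V$ of voters, a set $C$ of $m$ candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. Expectations $\E_v$ are over a uniformly random voter. Let $s_{i\succ j}$ be the fraction of voters who prefer $i$ to $j$, with $s_{i\succ i}=\frac12$. Let $\plu(j)$ be the fraction who rank $j$ first.

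A \emph{lottery} is a distribution $p$ on $C$. We write $p(I)=\sum_{j\in I}p_j$ and define $\plu(I)$ likewise. We also write $s_{i\succ p}=\sum_j p_js_{i\succ j}$ and $s_{q\succ p}=\sum_i q_is_{i\succ p}$, so that $s_{p\succ p}=\frac12$.

\paragraph{Metric spaces and distortion.} A pseudometric $d$ on $V\cup C$ is \emph{consistent} with the election if $i\succ_v j$ implies $d(i,v)\le d(j,v)$. The social cost of $j$ is $\SC(j)=\E_v[d(j,v)]$. A rule maps each election to a lottery $p$. Its distortion is the supremum of $\sum_jp_j\SC(j)/\min_i\SC(i)$ over all elections and consistent pseudometrics.

\paragraph{Tally rules.} A rule is a \emph{tally rule} if it returns the same lottery on any two elections that have the same voters, the same candidates, and the same values $s_{i\succ j}$ and $\plu(j)$.

\section{The Biased Metrics}

Let $x\in\mathbb{R}_{\ge0}^C$ have $x_{i^*}=0$ for some candidate $i^*$. For a voter $v$, put
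\[
\Delta_v=\max_{i\succeq_v j}(x_i-x_j)
\qquad\text{and}\qquad
m_v(j)=\min_{i:\,j\succeq_v i}x_i .
\]

\begin{proposition}[\cite{CR22,CRWW24}]\label{prop:biased}
\leavevmode
\begin{enumerate}
\item[(a)] For every such $x$, the distances $d(j,v)=\Delta_v/2+m_v(j)$ extend to a consistent pseudometric, called the \emph{biased metric} of $x$.
\item[(b)] Let $d$ be any consistent pseudometric, and let $x_j=d(j,i^*)$. Then $\Delta_v\le 2d(i^*,v)$ and $d(j,v)-d(i^*,v)\le m_v(j)$ for all $v$ and $j$.
\end{enumerate}
\end{proposition}

A \emph{level} is a number $t\in[0,\max_jx_j)$, and all integrals in $t$ are over this range. Let $I_t=\{j:x_j\le t\}$. Given a lottery $p$, let $b_v(t)$ be the mass of the candidates that $v$ ranks below every member of $I_t$. These are the candidates with $m_v(j)>t$, so $\sum_jp_jm_v(j)=\int b_v(t)\dif t$. By part (b), $p$ has distortion at most $1+2\lambda$ if
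\begin{equation}\label{eq:goal}
\E_v\int b_v(t)\dif t\le\lambda\E_v[\Delta_v]
\end{equation}
for every $i^*$ and $x$. We will prove this with $\lambda=0.65$.

\section{Anchored Lotteries}

\begin{framed}
\begin{center}\textbf{Anchored Lotteries}\end{center}
\begin{itemize}
\item From the tallies, find a lottery $p$ such that for every candidate $j$,
\begin{equation}\label{eq:rule}
s_{j\succ p}+0.07\,\frac{\plu(j)}{p_j}\le0.57 .
\end{equation}
If $\plu(j)=0$, the fraction is read as $0$. Otherwise we require $p_j>0$.
\item Choose a candidate according to $p$.
\end{itemize}
\end{framed}

The constraints \eqref{eq:rule} are convex in $p$. Our analysis applies to every solution, so ties may be broken in any way that depends only on the tallies.

\begin{proposition}
Every election has an anchored lottery.
\end{proposition}

\begin{proof}
Let $K$ be the set of lotteries with $p_j\ge0.035\plu(j)$ for all $j$. Consider the zero-sum game on $K\times K$ with payoff
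\[
\Psi(q,p)=s_{q\succ p}-\tfrac12+0.07\sum_{j:\,\plu(j)>0}\plu(j)\ln\frac{q_j}{p_j}.
\]
This function is continuous, concave in $q$, convex in $p$, and zero when $q=p$. By the minimax theorem, some $p\in K$ has $\Psi(q,p)\le0$ for all $q\in K$. Hence $q=p$ maximizes $\Psi(\cdot,p)$ on $K$.

The partial derivatives at $q=p$ are the left sides $U_j$ of \eqref{eq:rule}. So every $j$ with $p_j>0.035\plu(j)$ has $U_j=\nu$, where $\nu=\max_iU_i$. Some $j$ in the support has $p_j\ge\plu(j)$, and therefore $\nu\le1.07$. A candidate with $p_j=0.035\plu(j)>0$ would have $U_j\ge2$, so there is none. Thus $U_j=\nu$ throughout the support, and $\nu=\sum_jp_jU_j=0.57$.
\end{proof}

Fix an anchored lottery $p$ and a vector $x$ with $x_{i^*}=0$. For a voter $v$, let
\[
z=p(\{j:i^*\succ_vj\})+\tfrac12p_{i^*}.
\]
For a level $t$, write $I=I_t$ and define the following quantities. We suppress $v$ and $t$ from the notation.
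\begin{itemize}
\item $u=p(I)$, which does not depend on the voter.
\item $b=b_v(t)$ and $\beta=1-b$. So $\beta$ is the mass of the shortest prefix of $v$'s ranking that contains $I$.
\item $y$ is the mass of the longest prefix of $v$'s ranking that is contained in $I$.
\item $e=1$ if $v$'s top choice lies in $I$, and $e=0$ otherwise.
\item $\Pi$ is the sum of $p_ip_j$ over all pairs with $i\in I$, $j\notin I$, and $j\succ_vi$.
\end{itemize}
Note that $0\le y\le u\le\beta\le1$ and $b\le z$. Given \emph{multipliers} $k,A\ge0$, the \emph{corrected cost} of the level is
\[
W=b-k\Big(\frac{u(1-u)}2-\Pi+0.07(e-u)\Big)-A(z-0.57).
\]

\begin{proposition}\label{prop:W}
If $k$ and $A$ do not depend on the voter, then $\E_v[b]\le\E_v[W]$. Moreover, every voter satisfies
\begin{align}
W&\le(1-u)\big(1-k(\tfrac u2+0.07)\big)+(\beta-u)\big(k(u-y)-1\big)+0.07k(1-e)-A(z-0.57),\label{eq:fine}\\
W&\le(1-ku)b+ku(0.57-\tfrac u2)-0.07ke-A(z-0.57).\label{eq:coarse}
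\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:rule}, $\E_v[z]=s_{i^*\succ p}\le0.57$. Multiplying \eqref{eq:rule} by $p_j$ and summing over $j\in I$ gives
\[
\frac{u^2}2+u(1-u)-\E_v[\Pi]+0.07\E_v[e]\le0.57u .
\]
This says that the expression multiplied by $k$ has nonpositive mean, so the first claim follows.

In a pair counted by $\Pi$, the candidate $i$ lies outside the prefix that defines $y$, and $j$ lies inside the prefix that defines $\beta$. Hence $\Pi\le(u-y)(\beta-u)$, which gives \eqref{eq:fine}. Replacing $y$ by $0$ and rearranging gives \eqref{eq:coarse}.
\end{proof}

\section{Anchored Lotteries Get Distortion 2.3}

Let $t_0$ be the smallest $t\ge0$ with $p(I_t)\ge0.14$. Call a level \emph{early} if $t<t_0$, \emph{middle} if $t_0\le t<2t_0$, and \emph{late} if $t\ge2t_0$. We will choose multipliers that depend only on $u$ and on this classification, and prove that every voter satisfies
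\begin{equation}\label{eq:voter}
\int W\dif t\le0.65\,\Delta_v .
\end{equation}
By Proposition~\ref{prop:W}, this implies \eqref{eq:goal} with $\lambda=0.65$. For the rest of the section, fix $v$ and write $\Delta=\Delta_v$.

\subsection{A Budget for Each Level}

Let $M=\max\{x_j:j\succeq_vi^*\}$, so that $M\le\Delta$. Call a level \emph{inverted} if $t<M$ and \emph{clean} otherwise. At an inverted level, some candidate outside $I$ is ranked above $i^*$, so $y\le1-z$. At a clean level, the prefix ending at $i^*$ lies in $I$, so $y\ge1-z$ and $e=1$.

Define $\theta:[0,1]\to\mathbb{R}$ by
\[
\theta(r)=\begin{cases}0.1044,&r\le0.14,\\ 0.36(0.43-r),&0.14\le r\le0.43,\\ 0,&r\ge0.43.\end{cases}
\]
This function is nonincreasing and $0.36$-Lipschitz, and it is convex on $[0.14,1]$. The \emph{budget} of a level is the nonnegative number
\[
Q=\begin{cases}0.65-\theta(\beta)&\text{if the level is inverted},\\ \theta(y)-\theta(\beta)&\text{if the level is clean}.\end{cases}
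\]

\begin{lemma}\label{lem:budget}
$\int Q\dif t+\frac12(\Delta-M)\le0.65\,\Delta$.
\end{lemma}

\begin{proof}
Lay the candidates along $[0,1]$ from $v$'s best to worst, giving $j$ an interval of length $p_j$. Fix $r\in(0,1)$ and a candidate $c$ whose interval contains $r$. If $y<r<\beta$ at level $t$, then some $i\succeq_vc$ lies outside $I_t$, and some $j\preceq_vc$ lies in $I_t$. Therefore
\[
\min_{j\preceq_vc}x_j\le t<\max_{i\succeq_vc}x_i ,
\]
and the levels with $y<r<\beta$ have total length at most $\Delta$.

Let $h=\theta(1-z)$ and $\theta_h=\min(h,\theta)$. Integrating over $r$ with weight $-\theta_h'(r)$, whose total is $h$, gives
\[
\int\big(\theta_h(y)-\theta_h(\beta)\big)\dif t\le h\Delta .
\]
Since $\beta\ge1-z$, we always have $\theta_h(\beta)=\theta(\beta)$. Also, $\theta_h(y)$ equals $h$ at inverted levels and $\theta(y)$ at clean levels. Hence
\[
\int Q\dif t\le h\Delta+(0.65-h)M=0.65\Delta-(0.65-h)(\Delta-M).
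\]
The lemma follows because $0.65-h>\frac12$.
\end{proof}

When $u\ge0.14$, the budget is a concave function of $\beta\in[u,1]$. So to show that an affine function of $\beta$ is at most $Q$, it suffices to check the \emph{endpoints} $\beta=u$ and $\beta=1$. We use this repeatedly.

\subsection{Early Levels}

Put $\rho=0.14z-\theta(1-z)$. Since $\theta(1-z)=0.36\max(0,\min(z,0.86)-0.57)$, we have $\rho\ge0$. Every early level leaves at least this much of its budget unspent.

At an early level, use $(k,A)=(1/u,\,0.14)$ if $u>0$, and $(k,A)=(0,\,1.14)$ if $u=0$.

\begin{lemma}\label{lem:early}
At every early level, $W\le Q-\rho$.
\end{lemma}

\begin{proof}
If $u>0$, then \eqref{eq:coarse} gives
\[
W\le0.6498-0.14z-\frac u2-\frac{0.07e}{u}.
\]
If $u=0$, then $b\le z$ gives $W\le0.6498-0.14z$. At an inverted level, $\theta(\beta)\le\theta(1-z)$, so $Q-\rho\ge0.65-0.14z\ge W$.

At a clean level, $I$ contains $v$'s top choice, which has positive mass. Thus $0<u<0.14$ and $e=1$. On this range $u/2+0.07/u\ge0.57$, so $W\le0.0798-0.14z$. Since $1-z\le y<0.14$, we have $Q-\rho\ge0.1044-0.14z\ge W$.
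\end{proof}

\subsection{Late Levels}

At every late level, and at every middle level with $u>0.9$, use the \emph{standard multipliers}
\[
k=\frac2{u+0.14},\qquad A=0 .
\]
They make the first term of \eqref{eq:fine} vanish. Call such a level \emph{exceptional} if it is clean and has $y<0.14$ and $u\le0.9$. Only late levels can be exceptional.

Let $\beta_0\ge0.14$ be the mass of the shortest prefix of $v$'s ranking that contains $I_{t_0}$, and put
\[
\eta=\min\Big(0.19,\ \frac{\beta_0-0.14}2\Big).
\]

\begin{lemma}\label{lem:late}
At a level with standard multipliers, $W\le Q+\eta$ if the level is exceptional, and $W\le Q$ otherwise. If $u>0.9$, then also $W\le0.24$.
\end{lemma}

\begin{proof}
Set $e=0$ in \eqref{eq:coarse}. At $\beta=u$ and $\beta=1$, the right side equals
\[
\frac{0.14}{u+0.14}\qquad\text{and}\qquad\frac{u(1.14-u)}{u+0.14},
\]
respectively. Both are at most $0.24$ when $u>0.9$, which proves the last claim. For all $u\ge0.14$, the first is at most $0.5<0.65-\theta(u)$. The second is at most $0.65$, because $u^2-0.49u+0.091$ has no real root. Hence $W\le Q$ at inverted levels.

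At a clean level, \eqref{eq:fine} reads
\begin{equation}\label{eq:clean}
W\le(\beta-u)\,\frac{u-0.14-2y}{u+0.14}.
\end{equation}
We claim that
\begin{equation}\label{eq:tail}
(\beta-u)\,\frac{u-0.14-2r}{u+0.14}\le\theta(r)-\theta(\beta)\qquad\text{whenever }0.14\le r\le u .
\end{equation}
This is clear at $\beta=u$. At $\beta=1$, the left side is nonpositive for $r\ge0.43$, and both sides are affine in $r$ on $[0.14,0.43]$. So only $r=0.14$ remains. There the claim is $u^2-1.3156u+0.434616\ge0$, and this quadratic has no real root.

Taking $r=y$ settles the clean levels with $y\ge0.14$. If $y<0.14$ and $u>0.9$, then \eqref{eq:clean} gives $W\le0.1$, while $Q=0.1044$.

Now let the level be exceptional, so that $Q=0.1044-\theta(\beta)$. We first show $W\le Q+0.19$ by checking the endpoints of \eqref{eq:clean} with $y$ replaced by $0$. The case $\beta=u$ is clear. The case $\beta=1$ amounts to $u^2-0.8456u+0.181216\ge0$, and again there is no real root.

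It remains to show $W\le Q+(\beta_0-0.14)/2$. Since $e=1$, the definition of $W$ simplifies to $W=k\Pi-(\beta-u)$. The candidates outside $I$ that are ranked above some member of $I$ have mass $\beta-u$. Among them, those ranked above some member of $I_{t_0}$ have mass $B\le\beta_0-0.14$. Each of the others is ranked above at most $u-0.14$ of the mass of $I$. Hence $\Pi\le Bu+(\beta-u-B)(u-0.14)$, and
\[
W\le B\,\frac{u-0.14}{u+0.14}+(\beta-u-B)\,\frac{u-0.42}{u+0.14}
=\frac{0.28B}{u+0.14}+(\beta-u)\,\frac{u-0.42}{u+0.14}.
\]
If $u\le0.42$, the first expression is at most $B/2$. If $u\ge0.42$, the second is at most $B/2+Q$, by \eqref{eq:tail} with $r=0.14$.
\end{proof}

\subsection{Middle Levels}

At a middle level with $u\le0.9$, let $A=0.25$ if $u\le0.36$ and $A=0.28$ otherwise. Let
\[
G=(0.86-A)(1-u)+0.57A+\theta(u),\qquad k=\frac{2G}{(1-u)(u+0.14)} .
\]
We need three elementary inequalities, which are checked in Appendix~\ref{app:fact}.

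\begin{fact}\label{fact}
For all $u\in[0.14,0.9]$,
\begin{enumerate}
\item[(i)] $k\le6.5$,
\item[(ii)] $ku(0.57-\frac u2)+0.57A\le0.65$,
\item[(iii)] $G(u-0.14)\le(0.14+0.43A)(u+0.14)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:middle}
At every middle level, $W\le Q+\rho$. If the level is inverted and $z\ge0.86$, then $W\le Q+\rho-\eta$.
\end{lemma}

\begin{proof}
At a middle level, $\beta\ge\beta_0\ge0.14+2\eta$. So $\theta(\beta)+\eta\le\max(\eta,\,0.1044+0.28\eta)\le0.19$, and an inverted middle level has $Q-\eta\ge0.46$. For the second claim it is therefore enough to show that $W\le0.46+\rho$ when $z\ge0.86$. If $u>0.9$, both claims now follow from Lemma~\ref{lem:late}. Assume from here on that $u\le0.9$.

\medskip\noindent\emph{Clean levels.} Subtract $Q+\rho$ from \eqref{eq:fine}. The terms involving $z$ are $\theta(1-z)-(A+0.14)z$. Their sum decreases in $z$, because $A+0.14>0.36$. So we may replace $z$ by its lower bound $1-y$. Using $k(1-u)(\frac u2+0.07)=G$, we obtain
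\[
W-Q-\rho\le(\beta-u)\big(k(u-y)-1\big)-(A+0.14)(u-y)+\theta(\beta)-\theta(u).
\]
The right side is affine in $y\in[0,u]$ and convex in $\beta\in[u,1]$, so it is maximized at a corner. It is nonpositive if $\beta=u$ or $y=u$. At $(y,\beta)=(0,1)$ it equals
\[
G\,\frac{u-0.14}{u+0.14}-(0.14+0.43A),
\]
which is nonpositive by Fact~\ref{fact}(iii).

\medskip\noindent\emph{Inverted levels.} By \eqref{eq:coarse}, $W\le g(b)-Az$, where
\[
g(b)=(1-ku)b+ku(0.57-\tfrac u2)+0.57A .
\]
The function $g$ is affine, and $b\in[0,1-u]$. Parts (i) and (ii) of Fact~\ref{fact} give
\begin{align*}
g(0)&\le0.65,\\
g(1-u)&=1-u-G+0.07k+0.57A\le(A+0.14)(1-u)-\theta(u)+0.455 .
\end{align*}
Since $z\ge b$, we have $W\le g(b)-Ab$. This is at most $0.65$ at $\beta=1$, and at most $0.5754-\theta(u)$ at $\beta=u$. Hence $W\le Q$.

If $z\ge0.86$, then $\rho=0.14z-0.1044$, and
\[
W-\rho\le g(b)-0.86(A+0.14)+0.1044 .
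\]
At $b=0$, the right side is at most $0.419$. At $b=1-u$, it is at most
\[
0.455+\theta(0.14)-\theta(u)-(A+0.14)(u-0.14)\le0.455,
\]
because $\theta$ is $0.36$-Lipschitz. Thus $W\le0.46+\rho$.
\end{proof}

\subsection{Combining the Levels}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We prove \eqref{eq:voter}. The early levels have total length $t_0$, and the middle levels have total length at most $t_0$. So the terms $-\rho$ in Lemma~\ref{lem:early} pay for the terms $+\rho$ in Lemma~\ref{lem:middle}. If no level is exceptional, then $\int W\dif t\le\int Q\dif t$, and Lemma~\ref{lem:budget} finishes the proof.

Suppose that $t$ is an exceptional level. It is clean and has $y<0.14$, so $z>0.86$. Moreover, $I_{t_0}$ is a subset of $I_t$ with mass greater than $y$. Hence some member of $I_{t_0}$ is ranked below a candidate outside $I_t$, which shows that $\Delta>t-t_0$. All exceptional levels therefore lie in $[\max(M,2t_0),\,\Delta+t_0)$. Their total length is at most $\Delta-M+N$, where
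\[
N=\max\big(0,\ \min(M,2t_0)-t_0\big)
\]
is the total length of the inverted middle levels. Lemmas~\ref{lem:early}, \ref{lem:late}, and~\ref{lem:middle} now give
\[
\int W\dif t\le\int Q\dif t+\eta(\Delta-M+N)-\eta N\le\int Q\dif t+0.19(\Delta-M).
\]
By Lemma~\ref{lem:budget}, this is at most $0.65\Delta$. So every anchored lottery has distortion at most $1+2\cdot0.65=2.3$.
\end{proof}

\section{A Lower Bound for Tally Rules}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split the candidates into three sets $Z$, $T_1$, $T_2$, each of size $L\ge2$. We construct one election for each choice of $i^*\in Z$ and each ordering $(T,T')$ of the pair $T_1,T_2$. Write $Z'=Z\setminus\{i^*\}$. There are four groups of voters.
\[
\begin{array}{c|l|c}
\text{fraction}&\text{ranking}&\Delta_v\\ \hline
3/8&\tau\succ i^*\succ T\setminus\{\tau\}\succ Z'\succ T'&1\\
1/8&\tau\succ i^*\succ Z'\succ T\setminus\{\tau\}\succ T'&1\\
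3/8&T'\succ Z'\succ T\setminus\{\tau\}\succ i^*\succ\tau&2\\
1/8&\tau'\succ Z'\succ i^*\succ T'\setminus\{\tau'\}\succ T&2
\end{array}
\]
Within a group, all choices of $\tau\in T$ or $\tau'\in T'$ and all orders of the displayed sets occur equally often. All of the elections can be realized on one finite set of voters.

We first compute the tallies. Each member of $T\cup T'$ is ranked first by a $1/(2L)$ fraction of the voters. Two members of the same set $T$, $T'$, or $Z'$ are tied by symmetry. The first two groups prefer $T$ to $T'$ and $i^*$ to $Z'$, and the last two groups have the opposite preferences, so these pairs are tied as well. Finally,
\[
s_{j\succ i}=\frac38+\frac1{8L}\qquad\text{for all }j\in T\cup T'\text{ and }i\in Z .
\]
For $j\in T$ and $i=i^*$, this is the sum $\frac1{2L}+\frac38(1-\frac1L)$. In each other case, $j$ is preferred by one whole group of size $\frac38$ and by a $1/L$ share of one group of size $\frac18$. So all the elections have the same tallies, and a tally rule returns the same lottery on all of them.

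In each election, take the biased metric with $x_{i^*}=0$, with $x=1$ on $T$, and with $x=2$ on $Z'\cup T'$. The table lists $\Delta_v$, and so $\SC(i^*)=\frac34$. Reading $m_v(j)$ from the rankings gives
\[
\SC(j)-\SC(i^*)=\begin{cases}
\frac78,&j\in Z',\\[2pt]
\frac58-\frac1{8L},&j\in T,\\[2pt]
\frac98-\frac1{8L},&j\in T'.
\end{cases}
\]
Now pick one of the elections uniformly at random. The expected value of $\SC(j)-\SC(i^*)$ is $\frac78(1-\frac1L)$ for each $j\in Z$, and $\frac78-\frac1{8L}$ for each $j\in T_1\cup T_2$. On some election, the lottery therefore has distortion at least $1+\frac76(1-\frac1L)$. Letting $L\to\infty$ proves the theorem.
\end{proof}

\section{Discussion}

We have shown that the optimal distortion of tally rules lies between $13/6$ and $2.3$. Several questions remain.
\begin{itemize}
\item What is the exact value? The elections in our lower bound are highly symmetric, and our rule uses the same barrier weight in every election, so either bound might be improved.
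\item The rule of \cite{CRWW24} uses the margins and one random ballot. What is the optimal distortion with that information, or with the margins and a fixed number of sampled first choices?
\item The gap for unrestricted rules is still open. By Theorem~\ref{thm:lower}, an optimal rule must use more than the two tallies. Can some other list of $O(m^2)$ counts support an optimal rule?
\end{itemize}

\appendix
\section{Proof of Fact~\ref{fact}}\label{app:fact}

The function $G$ is affine on each of three ranges.
\[
\begin{array}{c|c|c|c}
\text{range}&u&A&G\\ \hline
1&[0.14,0.36]&0.25&0.9073-0.97u\\
2&(0.36,0.43]&0.28&0.8944-0.94u\\
3&[0.43,0.9]&0.28&0.7396-0.58u
\end{array}
\]
All polynomial coefficients below are exact.

\paragraph{Part (i).} We need $G\le3.25(1-u)(u+0.14)$. The right side is concave, so it suffices to check the ends of the ranges. At $u=0.14$, $0.36$, $0.43$, and $0.9$, the left side is at most $0.7715$, $0.5581$, $0.4902$, and $0.2176$. The right side is at least $0.7826$, $1.04$, $1.05$, and $0.338$.

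\paragraph{Part (ii).} We need $F=(0.65-0.57A)(1-u)(u+0.14)-Gu(1.14-u)\ge0$. On the three ranges, $F$ equals
\begin{align*}
F_1&=0.07105-0.597872u+1.5056u^2-0.97u^3,\\
F_2&=0.068656-0.597872u+1.4756u^2-0.94u^3,\\
F_3&=0.068656-0.4214u+0.9104u^2-0.58u^3 .
\end{align*}
Both $F_1$ and $F_2$ are convex on $[0,0.5]$, so they lie above their tangents there. We have $F_1(0.268)>0.00028$ and $0<F_1'(0.268)<0.00013$, so $F_1>0$ on range 1. We have $F_2(0.36)>0.0008$ and $F_2'(0.36)>0.09$, so $F_2>0$ on range 2.

The derivative $F_3'$ is concave and $F_3'(0.43)>0.03$. Hence $F_3$ is minimized over range 3 at an endpoint. Its values there are $F_3(0.43)>0.009$ and $F_3(0.9)=0.004$.

\paragraph{Part (iii).} On the three ranges, the right side minus the left side equals
\begin{align*}
&0.97u^2-0.7956u+0.161672,\\
&0.94u^2-0.7656u+0.161672,\\
&0.58u^2-0.5604u+0.14 .
\end{align*}
The first quadratic is decreasing for $u\le0.41$ and equals $0.000968$ at $u=0.36$. The other two have no real roots. \qed

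\end{document}
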